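\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={6.5in,8.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\x}{\mathsf{x}}
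\newcommand{\eu}{\mathsf{e}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{The virtual classes of punctual quot-schemes\\ on Calabi--Yau fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming a wall-crossing formula, Bojko computed the descendent integrals over punctual quot-schemes of rigid simple vector bundles on strict Calabi--Yau fourfolds. We remove all of these hypotheses, and we lift the result from integrals to homology classes. On every projective fourfold $X$ with trivial canonical bundle we obtain
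\begin{enumerate}
\item a canonical virtual fundamental class on $\Quot_X(E,n)$ for every coherent sheaf $E$,
\item for torsion-free $E$, an identity in the homology of the quot-schemes themselves, which writes these classes as the exponential of universal punctual classes placed along $c_3(X)$,
\item a closed formula for all descendent integrals,
\item Segre--Verlinde duality, the Segre symmetry and the compact Nekrasov formula for all sheaves of positive rank.
\end{enumerate}
The proof uses no wall-crossing. We localize the virtual class to a real surface in $X$ and perform surgery on that surface.
\end{abstract}

\begin{small}
\begin{center}
\begin{tabular}{p{2.6cm}p{11.6cm}}
$E$ & A coherent sheaf of rank $e$ on the fourfold $X$.\\
$Q_n$, $Q_n(U)$ & The scheme $\Quot_X(E,n)$, and its subset of quotients supported in $U\subset X$.\\
$\mI$, $\mF$ & The universal kernel and quotient. The quotient at $p\in Q_n$ is $F_p$.\\
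$\uHom$ & The derived hom-functor, pushed forward along $\pi_Q:X\times Q_n\to Q_n$.\\
$\alpha^{[n]}$, $V$ & The tautological class $\pi_{Q*}(\pi_X^*\alpha\otimes\mF)$, and the bundle $\mO_X^{[n]}$.\\
$P_k$ & The quotients in $\Quot_{\CC^4}(\mO^e,k)$ supported at the origin.\\
$\eu(G)$, $\eu(G,s)$ & The Euler class of an oriented bundle, and its localization by a section $s$.\\
$[z^n]\{f\}$ & The coefficient of $z^n$ in a Laurent series $f$.\\
$\sigma_2(k)$, $M(q)$ & $\sum_{d|k}d^2$, and $\prod_{d>0}(1-q^d)^{-d}=\exp\big(\sum_{k>0}\sigma_2(k)q^k/k\big)$.
\end{tabular}
\end{center}
\end{small}

\section{Introduction}

\subsection{Background}
By a \emph{Calabi--Yau fourfold} we mean a connected smooth projective fourfold $X$ over $\CC$ with a nowhere vanishing holomorphic $4$-form $\Omega$. The scheme $Q_n=\Quot_X(E,n)$ parametrizes the zero-dimensional quotients $E\twoheadrightarrow F$ of length $n$. Homology has rational coefficients unless others are indicated.

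The central result of Bojko \cite[Thm.~4.4]{B2} is a closed expression for all descendent integrals over the virtual classes of punctual quot-schemes. On a surface it holds for every torsion-free sheaf. On a fourfold it is limited in three ways.
\begin{itemize}
\item The virtual class is obtained by applying the construction of Oh--Thomas \cite{OT1} to the kernels $I\subset E$. This requires $H^2(\mO_X)=0$, and $E$ must be locally free, simple and rigid. The resulting cycle has dimension $en-\frac12\dim\Ext^2(E,E)$, so we read the hypotheses of \cite{B2} as including $\Ext^2(E,E)=0$.
\item The formula rests on a wall-crossing statement \cite[\S3.4]{B2} whose proof was deferred. Bojko--Kuhn--Liu--Thimm \cite[\S1.2.4]{BKLT} have since proved it for $E=\mO_X$ on strict Calabi--Yau fourfolds, which completes the results of \cite{B1} on Hilbert schemes. They leave quot-schemes to future work.
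\item Only the image of the virtual class in the homology of a classifying space is determined, and not the class in $H_*(Q_n)$.
\end{itemize}
The purpose of this paper is to remove all three limitations.

\subsection{Our methods}
The bundle $\Lambda^2T_X$ carries the quadratic form $\Omega(\xi\wedge\xi)$. It has a positive definite real form $\Lambda^+$ of rank $6$, with Euler class $c_3(X)$. A holomorphic bivector field near the support of $F$ defines a cosection of $\Ext^2(F,F)$. There is usually no global such field. We show that a \emph{continuous} section $\phi$ of $\Lambda^+$ is enough to localize the virtual class to the quotients supported near the zeros of $\phi$.

For generic $\phi$ these zeros form a real surface $\Sigma$. It avoids any given subvariety of codimension two, and this allows us to treat arbitrary sheaves $E$.

Next we mark a point $b\in\Sigma$ of the support of $F$. We deform $\phi$, depending on $b$, so that a small $2$-sphere carrying the marked point splits off from $\Sigma$. The sphere lies in a coordinate ball, so its contribution is universal. This gives a recursion in $n$ whose solution is an exponential. Finally, we evaluate the contribution of the sphere by torus localization and by deforming commuting matrices to representations of $\mathfrak{sl}_2\oplus\CC$.

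\subsection{The virtual classes}
\begin{theorem}\label{thmA}
Let $E$ be a coherent sheaf of rank $e$ on a Calabi--Yau fourfold $X$. There are canonical classes
\[
[\Quot_X(E,n)]^{\vir}\in H_{2en}\big(\Quot_X(E,n),\ZZ\big)
\]
with the following properties.
\begin{enumerate}
\item[(i)] If $E$ is locally free and all trace-free groups $\Ext^i(E,E)_0$ vanish, then the class agrees with the Oh--Thomas class, up to sign and after inverting $2$.
\item[(ii)] If $0\to E_1\to E_0\to E\to0$ is a resolution by vector bundles, then the class is the cap product of $[\Quot_X(E_0,n)]^{\vir}$ with the localized Euler class of $(E_1^\vee)^{[n]}$.
\end{enumerate}
\end{theorem}

Part (i) covers the Hilbert schemes of points and the classes of \cite{B2}.

Suppose now that $E$ is torsion-free. Over the locus where $E$ is locally free, the quotients of length $k$ supported at one point form a fibre bundle with fibre $P_k$. Let $\theta\in H_*^{U(e)}(P_k)$ be an equivariant homology class and let $\gamma\in H_2(X)$. Moving $\theta$ along a real surface representing $\gamma$ gives a class $\theta(\gamma)\in H_*(Q_k)$. Such classes are multiplied by choosing disjoint surfaces and taking direct sums of quotients. The precise definitions are in \S\ref{secProd}. We identify $c_3=c_3(X)$ with its Poincar\'e dual. Our main result is the following.

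\begin{theorem}\label{thmB}
For each $e\ge1$ there are universal classes $\theta_k\in H^{U(e)}_{2ek-2}(P_k)$, $k\geq 1$, such that for every torsion-free sheaf $E$ of rank $e$ on every Calabi--Yau fourfold $X$,
\begin{equation}\label{eqMain}
\sum_{n\ge0}[\Quot_X(E,n)]^{\vir}q^n=\exp\Big(\sum_{k>0}\theta_k(c_3)\,q^k\Big)\qquad\text{in }\prod_{n\geq 0}H_{2en}(Q_n)\,q^n.
\end{equation}
If $\tau$ is a symmetric polynomial in the $k$ Chern roots of $V$, and $a_1,\dots,a_e$ are the equivariant Chern roots of $\mO^e$, then
\begin{equation}\label{eqTheta}
\int_{\theta_k}\tau(V)=\frac{\sigma_2(k)}{k^2}\sum_{j=1}^e\Res_{z=a_j}\frac{\tau(z,\dots,z)\,dz}{\prod_{i=1}^e(z-a_i)^k}\,.
\end{equation}
\end{theorem}

In particular, if $c_3(X)=0$ then the virtual classes vanish in rational homology for all $n>0$.

\begin{example}
Let $E=\mO_X$. Then $P_2=\PP^3$, and $c_1(V)$ is the hyperplane class. By \eqref{eqTheta}, $\theta_2$ is $\frac52$ times the class of a line. If $\Sigma$ and $\Sigma'$ are disjoint surfaces representing $c_3$, we get
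\[
[\Hilb^2(X)]^{\vir}=\tfrac12[\Sigma\times\Sigma']+\tfrac52[\Sigma\times\PP^1].
\]
\end{example}

Two refinements are not obtained here. Our argument is topological and does not prove \eqref{eqMain} in Chow groups. Also, $\theta_k$ is defined as a localized Euler class. We do not know whether it always equals $\sigma_2(k)/k$ times the fundamental class of the punctual quot-scheme of a plane $\CC^2\subset\CC^4$, as it does in the example.

\subsection{Tautological integrals and their symmetries}
For homogeneous $\gamma\in H^*(X)$, define the descendents $\tau_j(\gamma)\in H^{\deg\gamma+2j}(Q_n)$ by
\[
\sum_{j\ge0}\tau_j(\gamma)=\pi_{Q*}\big(\ch(\mF)\cdot\pi_X^*(\td(X)\gamma)\big).
\]
Put $\gamma_j=\sum_vt_{j,v}v$. Here $v$ runs over a homogeneous basis of $H^*(X)$, and $t_{j,v}$ is a formal variable of the same parity as $v$.

\begin{theorem}\label{thmC}
Let $E$ be any coherent sheaf on a Calabi--Yau fourfold $X$, and set $\gamma(z)=\sum_j\gamma_jz^j/j!$. Then
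\[
\sum_{n\ge0}q^n\int_{[Q_n]^{\vir}}\exp\Big(\sum_j\tau_j(\gamma_j)\Big)
=\exp\bigg(\sum_{k>0}\frac{\sigma_2(k)}{k^2}q^k\,[z^{ek-1}]\Big\{\int_Xc_3\Big(1+\frac{k\,c_1(E)}{z}\Big)\exp\big(k\gamma(z)\big)\Big\}\bigg).
\]
\end{theorem}

This contains the fourfold formula of \cite[Thm.~4.4]{B2}, after the substitution $q\mapsto(-1)^eq$, which is a change of orientations. It also includes the odd cohomology of $X$.

For $\alpha\in K^0(X)$, let $S_{E,\alpha}$, $V_{E,\alpha}$ and $N_{E,\alpha}$ be the Segre series, the Verlinde series and the Nekrasov genus. Their definitions are recalled in \S\ref{secSym}. The next result proves and extends the fourfold cases of \cite[Thm.~1.6, Thm.~1.7, Ex.~1.8]{B2}.

\begin{corollary}\label{corD}
Let $e>0$, let $\alpha$ have rank $a$, and put $\nu=\int_X\big(c_1(\alpha)+\frac ae c_1(E)\big)c_3$.
\begin{enumerate}
\item[(i)] We have
\[
S_{E,\alpha}\big((-1)^eq\big)=V_{E,\alpha}(q)=\exp\bigg(\nu\sum_{k>0}\frac{\sigma_2(k)}{k}\binom{(a+e)k-1}{ek-1}q^k\bigg).
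\]
\item[(ii)] If $G$ is a coherent sheaf of rank $a>0$, then $V_{E,G}=V_{G,E}$ and $S_{E,G}((-1)^eq)=S_{G,E}((-1)^aq)$.
\item[(iii)] If $a=e$, then $N_{E,\alpha}\big((-1)^eq\big)=\big(M(y^{e/2}q)\,M(y^{-e/2}q)\big)^{\nu/2}$.
\end{enumerate}
\end{corollary}

In \cite[Ex.~1.8]{B2} the term $c_1(E)$ of the exponent in (iii) carries a factor $1/e$. Our exponent is the one that follows from the general formula of \cite[\S4.3]{B2}.

\subsection*{Related works}
The formula for the Euler class of $L^{[n]}$ on $\Hilb^n(X)$ was conjectured by Cao--Kool \cite{CK}. Park \cite{Pa} proved it when $L$ has a smooth connected divisor. Kool--Rennemo \cite{KR} proved the equivariant Nekrasov--Piazzalunga formula on $\CC^4$. We do not use these formulas, but we do use the description in \cite{KR} of quot-schemes of $\CC^4$ as isotropic zero loci. Virtual classes on spaces that are smooth over a moduli stack of sheaves are constructed algebraically in \cite{BKLT}. We do not compare them with ours.

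Taking the real part of an isotropic section is the idea of Borisov--Joyce \cite{BJ}, and we use it in the form given by Oh--Thomas \cite{OT2}. Gluing cones through pointwise obstruction spaces follows Chang--Li \cite{CL}. Cosection localization is due to Kiem--Li \cite{KL}. It was developed for fourfolds by Kiem--Park \cite{KP} and Savvas \cite{Sa}, and the cosections given by holomorphic $2$-forms appear in Cao--Maulik--Toda \cite{CMT}. The deformation in \S\ref{secMass} is the mass deformation of the physics literature \cite{VW,MNS}. The shape of \eqref{eqMain} is that of the Grojnowski--Nakajima formula for symmetric products of a curve in a surface \cite[Ch.~9]{Na}.

\section{The construction of $[Q_n]^{\vir}$}\label{secCon}
We build the virtual class from the obstruction theory of the quotient $F$, rather than that of the kernel. This makes the construction local on $X$. Until \S\ref{secCoh}, $X$ is a smooth quasi-projective fourfold with a nowhere vanishing algebraic $4$-form $\Omega$, possibly disconnected, and $E$ is locally free of rank $e\ge1$. Open sets are taken in the analytic topology.

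\subsection{Models of the obstruction spaces}
An \emph{orthogonal bundle} is a continuous complex vector bundle $\mE$ with a non-degenerate symmetric form. A \emph{real form} is a decomposition $\mE=\mE^+\oplus i\mE^+$ such that the form is real and positive definite on $\mE^+$. Real forms exist and are unique up to homotopy. An isotropic vector $c$ satisfies $|\re c|=|\im c|$. So in even rank a maximal isotropic subspace $L$ maps isomorphically to the fibre of $\mE^+$ and orients it. Two such subspaces $L,L'$ give the same orientation exactly when $\dim L/(L\cap L')$ is even.

We give $\Lambda^2T_X$ the form $\langle\xi,\xi'\rangle=\Omega(\xi\wedge\xi')$. A Hermitian metric with $|\Omega|=1$ gives a real form $\Lambda^+$, which we orient by the subspaces $v\wedge T_xX$ with $v\ne0$. On $\PP(T_X)$ it becomes $\ell\otimes T_X/\ell$, where $\ell$ is the tautological line. The Chern roots of $T_X$ satisfy $\sum t_i=0$, so
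\begin{equation}\label{eqc3}
\eu(\Lambda^+)=(t_1+t_2)(t_1+t_3)(t_1+t_4)=c_3(X).
\end{equation}

For $p\in Q_n$, let $\Ob_p=\Ext^2(F_p,F_p)$, with its Serre duality form.

\begin{definition}
A \emph{model} over an open subset of $Q_n$ consists of an orthogonal bundle $\mE$, a continuous bundle map $d:\mB\to\mE$ whose pointwise images $I_p$ are isotropic, and isometries $I_p^\perp/I_p\cong\Ob_p$. A \emph{morphism} of models is a continuous bundle map $\mE\to\mE'$ that preserves the subspaces $I_p$ and $I_p^\perp$ and induces the identity on every $\Ob_p$. A \emph{stabilization} of $\mE$ is the model $\mB\oplus\mK\to\mE\oplus\mN$, where $\mK$ is a maximal isotropic subbundle of an orthogonal bundle $\mN$ of even rank.
\end{definition}

Composites, adjoints and convex combinations of morphisms are morphisms.

A \emph{chart} is a volume-preserving holomorphic embedding $x:U\to\CC^4$ of an open subset $U\subset X$. We allow $U$ to be disconnected, so every finite subset of $X$ lies in a chart. The coordinates act on $V$ over $Q_n(U)$ by commuting operators $\x_1,\dots,\x_4$. The Koszul resolution of the diagonal represents $\uHom(\mF,\mF)$ by the complex
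\[
K^j=\Lambda^j\CC^4\otimes\End V,\qquad d=\sum_i\partial_i\wedge[\x_i,-].
\]
The Serre form is $\Omega\otimes\tr$, up to a universal constant that we normalize to $1$. We call $K^1\to K^2$ a \emph{Koszul model}. From now on, every model is required to receive, locally, a morphism from a Koszul model.

\begin{lemma}\label{lemMod}
There is a model over all of $Q_n$. Any two models over the same open set have stabilizations that are isomorphic by an isometric morphism.
\end{lemma}
\begin{proof}
\emph{Existence.} Represent $\uHom(\mF,\mF)$ by a complex of vector bundles $T^0\to\dots\to T^4$. Serre duality is locally given by a graded symmetric chain-level pairing. A partition of unity gives a global continuous such pairing $\omega$, which induces Serre duality at each point. On $T^2\oplus(T^3)^*$ consider the form
\[
\langle(x,\zeta),(x',\zeta')\rangle=\omega(x,x')+\zeta(dx')+\zeta'(dx).
\]
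Its radical is, up to signs, the kernel of a differential in the cone of $\omega:T\to T^*[-4]$. This cone is pointwise exact, so the radical is a subbundle. Let $\mE$ be the quotient by the radical, and let $\mB=(T^3)^*$. Then $I^\perp=\{dx=0\}$ and $I^\perp/I=H^2(T)$ at each point. A local quasi-isomorphism $K\to T$, followed by $x\mapsto(x,0)$, is a morphism from a Koszul model.

\emph{Morphisms.} We first compare the Koszul models of two charts $x$ and $y$ near a point $p$. There $V$ splits according to the points of $\supp F_p$, and the off-diagonal blocks of $K$ are acyclic. So we may assume that the support lies in one small ball. Write
\[
y_j(x)-y_j(x')=\sum_iJ_{ji}(x,x')(x_i-x_i'),\qquad J_{ji}(x,x')=\int_0^1\partial_iy_j\big(x'+t(x-x')\big)\,dt.
\]
The matrix $J$ defines a map between the two Koszul resolutions of the diagonal. Substitute left and right multiplication by $\x$ for $x$ and $x'$. Then $\Lambda^2J$ is a morphism of Koszul models. It follows that any two models are related by morphisms locally. By a partition of unity they are related by a morphism globally.

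\emph{Stabilization.} Let $f:\mE\to\mE'$ be a morphism. The symmetric form $\langle x,x'\rangle-\langle fx,fx'\rangle$ vanishes on $I_p^\perp=\ker(d^\dagger:\mE_p\to\mB_p^*)$. So at each point it equals $(d^\dagger x)(hx')+(d^\dagger x')(hx)$ for some linear map $h:\mE_p\to\mB_p$. A partition of unity then gives a continuous $h:\mE\to\mB$ such that
\[
g=(f,h,d^\dagger):\mE\longrightarrow\mE''=\mE'\oplus\mB\oplus\mB^*
\]
satisfies $\|g^\dagger g-1\|<1$ for a fixed Hermitian metric. Here $\mE''$ is a stabilization of $\mE'$, and $g$ is a morphism. The power series $(g^\dagger g)^{-1/2}$ is also a morphism. So $g(g^\dagger g)^{-1/2}$ is a morphism and an isometric embedding.

Write $\mE''=\mE\oplus\mN$ accordingly. From $I\subset I''$ and $I^\perp\subset(I'')^\perp$ we get $I''=I\oplus\mK$ with $\mK\subset\mN$ isotropic. Both models compute $\Ob_p$, so $\mK^\perp=\mK$ in $\mN$. As $\mK$ is the image of a bundle map and has constant rank, it is a subbundle.
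\end{proof}

The same definitions and proof apply over open subsets of $B\times Q_n$ for a manifold $B$. The charts may then depend continuously on $b\in B$, because $J$ then does too.

\subsection{Orientations and cones}
A maximal isotropic subspace of $\Ob_p$ has a maximal isotropic preimage in $\mE_p$. So orientations of $\mE_p^+$ correspond to orientations of $\Ob_p$, compatibly with morphisms and stabilizations.

We orient a Koszul model by $(v\wedge\CC^4)\otimes\End V$. Suppose that $F_p$ is supported at $n$ distinct points $p_1,\dots,p_n$. Then $V=\bigoplus V_i$ is a sum of lines, and
\[
I_p=\bigoplus_{i\ne j}\big((p_i-p_j)\wedge\CC^4\big)\otimes\Hom(V_j,V_i).
\]
Deforming the lines spanned by $p_i-p_j$ to $\CC v$ shows that $\Ob_p=\bigoplus_i\Lambda^2T_{p_i}X$ receives the sum of the orientations of the $\Lambda^+_{p_i}$. This does not depend on the chart.

Each fibre of the support map is connected, because it is the fixed locus of a unipotent group on a product of Grassmannians \cite{Fo}. Each fibre also contains a limit of quotients with $n$ distinct support points. So every component of every $Q_n(U)$ with $U$ open contains such quotients. The Koszul orientations therefore agree on overlaps. This orients every model, compatibly with sums of quotients with disjoint supports.

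Next we define the cone. Consider the intrinsic normal cone of $Q_n$ \cite{BF}. Its points over $p$ form a subset of the universal obstruction space $\Ext^1(\mathbb L_{Q_n},\CC_p)$. Each has a Hilbert--Samuel multiplicity, computed on any smooth chart of the cone. The obstruction to deforming the sheaf $F_p$ embeds the universal obstruction space linearly into $\Ob_p$. For a model $\mE$, let $C_p\subset I_p^\perp$ be the preimage of the resulting subset of $\Ob_p$. Put $C=\bigcup_pC_p\subset\mE$.

In a Koszul model with $E$ trivial, $C$ is a normal cone. Let $\mA$ be the smooth variety of tuples $(\x_1,\dots,\x_4,v)$ up to conjugation. Here the $\x_i$ are arbitrary $n\times n$ matrices, and the image of $v:\CC^e\to\CC^n$ generates $\CC^n$ under them. It has dimension $en+3n^2$. As in \cite{KR}, the quot-scheme of $\CC^4$ is the zero scheme of
\[
s=\sum_{i<j}\partial_i\wedge\partial_j\otimes[\x_i,\x_j]\ \in\ \Gamma(\mA,\Lambda^2\CC^4\otimes\End V),
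\]
and $\langle s,s\rangle=0$ by the Jacobi identity. The obstruction to lifting $F$ along a small extension is the square of a lift of its Koszul differential. This square is the value of $s$ on the lifted matrices. Hence $C$ is the normal cone $C_{Q_n/\mA}$, embedded by $s$. It is isotropic of dimension $en+\frac12\rk\mE$.

A stabilization replaces $C$ by the vector bundle $C\times_{Q_n}\mK$ over it. So by Lemma \ref{lemMod}, $C$ is closed and isotropic in every model. Locally, the Thom isomorphism transports the cycle of the Koszul cone to a Borel--Moore class of top degree on $C$.

These local classes agree. Indeed, two of them are related by a homeomorphism of stabilized Koszul cones that commutes with the maps to the spaces $\Ob_p$. It therefore preserves multiplicities. It covers the identity of $Q_n$ and is holomorphic on the fibres, so it preserves the complex orientations at general points. Borel--Moore classes of top degree form a sheaf, so we obtain
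\[
[C]\in H^{BM}_{2en+\rk\mE}(C,\ZZ).
\]

\subsection{Localization by a section of $\Lambda^+$}
Let $\xi$ be a holomorphic bivector field near $\supp F_p$. In a Koszul model, $\xi(\x)\in K^2$ is closed. We call its class $\kappa(\xi)\in\Ob_p$. It does not depend on the chart, since $J$ acts as the Jacobian matrix on endomorphisms that commute with $\x$. If $F_p$ has length $m_x$ at $x$, then taking traces gives
\begin{equation}\label{eqKappa}
\langle\kappa(\xi),\kappa(\xi')\rangle=\sum_xm_x\langle\xi(x),\xi'(x)\rangle.
\end{equation}
Suppose that $\xi$ is locally constant in a chart. Then $\kappa(\xi)$ is orthogonal to $C_p$. To see this, use the sum of the Koszul models of small balls around the support points, and note that commutators have trace zero.

\begin{definition}
A \emph{family} consists of a compact oriented manifold $B$, possibly with boundary, an open set $\mU\subset B\times X$, a real form $\Lambda^+$ of the pull-back of $\Lambda^2T_X$ to $\mU$, and a continuous section $\phi$ of $\Lambda^+$ with compact zero set. We put
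\[
Q_n(\mU)=\{(b,p)\in B\times Q_n:\ \{b\}\times\supp F_p\subset\mU\}.
\]
A continuous section $w$ of a model over $Q_n(\mU)$ is \emph{$\epsilon$-adapted} if at each $(b,p)$ it is orthogonal to $C_p$, and its class in $\Ob_p$ is $\kappa(\xi)$ for some $\xi$ with $|\xi(x)-\phi(b,x)|<\epsilon$ for all $x\in\supp F_p$.
\end{definition}

The class of $w$ makes sense because $I_p\subset C_p$. Being adapted is a convex condition, and morphisms preserve it. Locally constant bivector fields give adapted sections locally. So adapted sections exist globally.

Shrink $\mU$ around the zeros of $\phi$, if necessary, so that $\{|\phi|\le\delta\}$ is compact for some $\delta>0$. Let $w$ be $\epsilon$-adapted with $(1+\sqrt n)\epsilon<\delta$. Let $c$ denote the tautological section of $\mE$ over $C$. If $\re(c-w)=0$ at some point, then
\begin{equation}\label{eqNeg}
\langle w,w\rangle=\langle c-w,c-w\rangle\le0.
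\end{equation}
By \eqref{eqKappa} this gives $\sum m_x|\re\xi(x)|^2\le\sum m_x|\im\xi(x)|^2\le n\epsilon^2$. Hence $|\phi|\le\delta$ on the whole support. Moreover $|c|^2=2|\re w|^2$ at such a point. So the zero set of $\re(c-w)$ in $(B\times C)|_{Q_n(\mU)}$ is compact.

\begin{definition}
The class $v_n(\phi)\in H_{\dim B+2en}\big(Q_n(\mU),Q_n(\mU|_{\partial B});\ZZ\big)$ is the push-forward of
\[
\eu\big(\mE^+,\re(c-w)\big)\cap[B\times C].
\]
\end{definition}

\begin{proposition}\label{propV}
The class $v_n(\phi)$ does not depend on the model, its real form, $\epsilon$ or $w$. Moreover:
\begin{enumerate}
\item[(a)] It is compatible with shrinking $\mU$ around the zeros of $\phi$, and with isomorphisms of the triples $(\mU_b,\Omega,E)$ that depend continuously on $b$.
\item[(b)] Its boundary is the class of the restricted family over $\partial B$. In particular it is invariant under homotopies of $\phi$ with compact zero set.
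\item[(c)] Suppose that $\mU=\mU_1\sqcup(B\times U_2)$, and that the second part of the family does not depend on $b$. Then $v_n(\phi)=\sum_kv_k(\phi|_{\mU_1})\times v_{n-k}(\phi|_{U_2})$.
\item[(d)] Let $E\to E'$ be a surjection of non-zero vector bundles with kernel $G$. Let $\sigma$ be the section of $(G^\vee)^{[n]}$ that cuts out $\Quot_X(E',n)$. Then $v_n^{E'}(\phi)=\eu\big((G^\vee)^{[n]},\sigma\big)\cap v_n^E(\phi)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Two choices of real form or of $w$ are joined by a path, along which the zero set stays compact. A stabilization replaces $C$ by $C\times_{Q_n}\mK$, and it adds to the section the orientation-preserving isomorphism $\re:\mK\to\mN^+$. This does not change the class. Independence of the choices and (a) now follow from Lemma \ref{lemMod}.

Part (b) is the formula $\partial[B\times C]=[\partial B\times C]$. For (c), take direct sums of models and of adapted sections. The cone of a product is the product of the cones.

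For (d), restrict a model and an adapted section to $\Quot_X(E',n)$. Near a point of this subscheme, split $E=E'\oplus G$ around the support. This identifies $\Quot_X(E,n)$ locally with $\Quot_X(E',n)\times\CC^{n\rk G}$, where $\sigma$ is the second projection and $\mF$ is pulled back from the first factor. So $\eu((G^\vee)^{[n]},\sigma)\cap[C]$ is the class of the cone for $E'$. This is an identity in top degree, so the local check suffices.
\end{proof}

\subsection{Arbitrary coherent sheaves}\label{secCoh}
Let $X$ be a Calabi--Yau fourfold and $E$ a coherent sheaf. The closed set $S$ where $E$ has homological dimension at least $2$ has codimension at least $2$, so its real dimension is at most $4$. A generic section $\phi$ of the rank $6$ bundle $\Lambda^+$ has no zeros on $S$. Neither does a generic homotopy between two such sections.

Choose a surjection $E_0\to E$ from a non-zero vector bundle. Its kernel $E_1$ is locally free on $X\setminus S$. Over $X\setminus S$, the quot-scheme of $E$ is cut out of that of $E_0$ by a section $\sigma$ of $(E_1^\vee)^{[n]}$.

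\begin{definition}\label{defVir}
The class $[\Quot_X(E,n)]^{\vir}$ is the image of $\eu\big((E_1^\vee)^{[n]},\sigma\big)\cap v_n^{E_0}(\phi|_{X\setminus S})$ in $H_{2en}(\Quot_X(E,n),\ZZ)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thmA}]
The class does not depend on $\phi$, by Proposition \ref{propV}(b). Any two choices of $E_0$ are quotients of a third. So independence of $E_0$ follows from Proposition \ref{propV}(d) and the multiplicativity of localized Euler classes. By Proposition \ref{propV}(a), we may enlarge $S$ to any subvariety of codimension at least $2$. Property (ii) is the case $S=\emptyset$ of the definition.

Now let $E$ be as in (i). Oh--Thomas represent $\uHom(\mI,\mI)_0[1]$ by a self-dual complex $\mB\to\mE\to\mB^*$. They pull the intrinsic normal cone back to an isotropic cone $C\subset\mE$. By \cite[Thm.~4 and the discussion before it]{OT2}, their class in $H_*(Q_n,\ZZ[\frac12])$ is the intersection of $C$ with $i\mE^+$. This is our definition with $E_0=E$, $\phi=0$ and $w=0$. It remains to check that $\mB\to\mE$ is a model and that the cones agree. Orientations matter only up to one sign, as $Q_n$ is connected.

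Let $\partial\in\Ext^1(F,I)$ be the class of $0\to I\to E\to F\to0$. Composition with $\partial$ gives maps
\[
\Ext^2(F,F)\longleftarrow\Ext^1(I,F)\longrightarrow\Ext^2(I,I).
\]
The first is bijective because $\Ext^{>0}(E,F)=0$. Since $\Ext^{<4}(F,E)=0$, we have $\Ext^i(I,E)=\Ext^i(E,E)=H^i(\mO_X)$ for $i\le2$. So the second map is injective, and its image is a complement of $H^2(\mO_X)$. The image is trace-free, because $\tr(\partial u)=\pm\tr(u\partial)$ comes from $H^2$ of $\mO_X$ with finite support, which vanishes. So the image is $\Ext^2(I,I)_0$. The two Serre forms agree up to sign, since $\tr(\partial u\partial u')=\pm\tr(u\partial u'\partial)$. A sign is absorbed by multiplying the identification by $i$, which preserves cones.

In a chart, $\uHom(\mI,\mF)$ is the cone of $K\to(E^\vee)^{[n]}$. Its term of degree $1$ is $K^2$, with the same cycles and boundaries as in $K$. So a local chain map representing $\uHom(\mI,\mF)\to\uHom(\mI,\mI)_0[1]$ gives a morphism $K^2\to\mE$. Finally, the obstruction in $\Ext^1(I,F)$ to deforming the quotient maps, up to sign, to the obstructions to deforming $F$ and $I$ (see \cite[\S2.A]{HL} and \cite{HT}). Hence the cones agree.
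\end{proof}

\section{Punctual classes and surgery}
In this section we define the classes $\theta_k$ and prove \eqref{eqMain}. We return to a quasi-projective $X$ and a locally free $E$, and we fix a connected open set $U\subset X$.

\subsection{Products of punctual classes}\label{secProd}
Let $\iota:B\to U$ be a map from a compact manifold, and let $D\subset\CC^4$ be a small ball around $0$. A \emph{system of charts along $\iota$} consists of the following data, depending continuously on $b\in B$:
\begin{itemize}
\item volume-preserving holomorphic embeddings $g_b:D\to U$ with $g_b(0)=\iota(b)$ and unitary derivative at $0$,
\item isomorphisms $g_b^*E\cong E_{\iota(b)}\otimes\mO_D$ that are the identity at $0$.
\end{itemize}
If $\dim B\le3$, such systems exist and extend from $\partial B$, after shrinking $D$. Indeed, $SU(4)$ is $2$-connected, so special unitary frames of $\iota^*T_X$ exist and extend. Germs of coordinates with given value and derivative form a convex set, and so do germs of trivializations of $E$ with given value. If $\Omega=u\,dx_1\cdots dx_4$ in the resulting coordinates, we replace $x_4$ by $\int_0^{x_4}u\,dx_4$.

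Let $P_k(\iota)\to B$ be the bundle with fibre $P_k$ associated to the unitary frame bundle of $\iota^*E$. A system of charts gives a map $P_k(\iota)\to Q_k(U)$. Any vector bundle $G$ on $U$ can be trivialized along the charts in the same way as $E$. Hence
\begin{equation}\label{eqG}
G^{[k]}\cong\iota^*G\otimes V\qquad\text{on }P_k(\iota).
\end{equation}

We write $H_*^{U(e)}(P_k)$ for equivariant Borel--Moore homology. If $B$ is oriented, a class $\theta\in H_j^{U(e)}(P_k)$ determines a class $\theta(\iota)$ of degree $j+\dim B$ on $P_k(\iota)$, relative to the part over $\partial B$. This is compatible with taking boundaries.

\begin{definition}
Let $\theta^{(i)}\in H_*^{U(e)}(P_{k_i})$ and $\gamma_i\in H_2(U,\ZZ)$ for $i=1,\dots,l$, and let $n=\sum k_i$. Represent the $\gamma_i$ by smooth maps $\iota_i$ from closed oriented surfaces, with disjoint images. Then
\[
\theta^{(1)}(\gamma_1)\cdots\theta^{(l)}(\gamma_l)\in H_*(Q_n(U))
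\]
is the image of $\theta^{(1)}(\iota_1)\times\dots\times\theta^{(l)}(\iota_l)$ under the direct sum map $\prod_iP_{k_i}(\iota_i)\to Q_n(U)$.
\end{definition}

This is well defined. Two representatives of $\gamma_i$ are bordant. A generic bordism avoids the other surfaces, since $3+2<8$, and systems of charts extend over it. The product is commutative for classes of even degree. This gives the exponential in \eqref{eqMain} its meaning.

\subsection{Small spheres}
A \emph{marking} of a family is a class $\beta\in H^2(\mU,\ZZ)$. Represent it by a map to a commutative topological group $K(\ZZ,2)$. Summing this map over the support of $F$, with multiplicities, gives a class $\mu(\beta)\in H^2(Q_n(\mU),\ZZ)$. If $B$ is closed and $\mU\subset B\times U$, we put
\[
m_n(\phi,\beta)=\mathrm{pr}_*\big(\mu(\beta)\cap v_n(\phi)\big)\in H_{\dim B+2en-2}(Q_n(U)).
\]
By Proposition \ref{propV}, this depends only on a neighbourhood of the zeros of $\phi$. It is invariant under bordisms of marked families inside $U$.

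Fix an oriented identification of the real form $\Lambda^+$ of $\Lambda^2\CC^4$ with $\RR\oplus\RR^5$. Let $\mS$ be the space of surjective real linear maps $\lambda=(\lambda_1,\lambda'):\CC^4\to\RR\oplus\RR^5$. The plane $\ker\lambda$ is oriented. For small $\eta>0$ put
\[
\psi_\lambda(z)=\big(\eta^2-|z|^2,\ \lambda'(z)\big).
\]
The zero set of $\psi_\lambda$ is a $2$-sphere in $\ker\lambda'$. At the point where $\lambda_1$ is smallest, its tangent plane is $\ker\lambda$. Let $\beta_\lambda$ be the marking, on a tubular neighbourhood of the sphere, that is dual to this point with this coorientation.

Take $X=\CC^4$ and $E=\mO^e$. We can choose the real form of the Koszul model and the section $w$ to be $U(e)$-invariant. Then $m_k(\psi_\lambda,\beta_\lambda)$ is an equivariant class on $Q_k(D)$. The inclusion $P_k\subset Q_k(D)$ is a homotopy equivalence: the sets $Q_k(tD)$ form a basis of neighbourhoods of the compact polyhedron $P_k$, and by scaling the inclusions between them are homotopy equivalences.

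\begin{definition}\label{defTheta}
We set $\theta_k=\frac1k\,m_k(\psi_\lambda,\beta_\lambda)\in H^{U(e)}_{2ek-2}(P_k)$.
\end{definition}

This does not depend on $\eta$ or $\lambda$, because $\mS$ is connected.

Given maps $\iota:B\to U$ and $\lambda:B\to\mS$, we transport the sections $\psi_{\lambda(b)}$ to $U$ by a system of charts along $\iota$. This gives a family $\psi_{\iota,\lambda}$. Its zero set is a sphere bundle over $B$ with a section, and we mark it by the class $\beta_{\iota,\lambda}$ dual to that section.

\begin{lemma}\label{lemSph}
Let $B$ be a closed oriented surface with $\int_B\eu(\ker\lambda)=0$. Then $m_k(\psi_{\iota,\lambda},\beta_{\iota,\lambda})=k\,\theta_k(\iota)$ in $H_{2ek}(Q_k(U))$.
\end{lemma}
\begin{proof}
For constant $\lambda$ this follows from Definition \ref{defTheta} and Proposition \ref{propV}(a). The space $\mS\simeq SO(8)/SO(2)$ is simply connected, and $\eu(\ker\lambda)$ is injective on $H_2(\mS,\ZZ)\cong\ZZ$. Since $U$ is connected, $H_2(U\times\mS,\ZZ)=H_2(U,\ZZ)\oplus H_2(\mS,\ZZ)$. So $(\iota,\lambda)$ is homologous to $(\iota,\lambda_0)$ with $\lambda_0$ constant, and hence bordant to it. The system of charts extends over the bordism, which gives a bordism of marked families.
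\end{proof}

\subsection{The surgery}
Let $\phi$ be a section of $\Lambda^+$ over $U$ with compact zero set. We write $[\phi]\in H_2(U,\ZZ)$ for the Poincar\'e dual of $\eu(\Lambda^+,\phi)$.

\begin{theorem}\label{thmLoc}
We have $\sum_{n\ge0}v_n(\phi)q^n=\exp\big(\sum_{k>0}\theta_k([\phi])q^k\big)$ in $\prod_nH_{2en}(Q_n(U))q^n$.
\end{theorem}
\begin{proof}
We prove the identity for the coefficient of $q^n$ by induction on $n$, for all $U$ and $\phi$ at once. The case $n=0$ is trivial.

\emph{Step 1: a normal form.} After a homotopy, $\phi$ is smooth and vanishes transversally along a closed oriented surface $\Sigma$. If $\Sigma$ is empty there is nothing to prove. A special unitary frame of $T_X$ near $\Sigma$ trivializes $\Lambda^+$. So we may assume that $\Sigma$ has a tubular neighbourhood
\[
N=\Sigma\times\RR\times\RR^5\qquad\text{with}\qquad\phi(x,r,y)=(r,y).
\]
We may also assume that $\chi(\Sigma)=0$. To arrange this, modify the function $r$ inside a compact set so that its zero set in $\Sigma\times\RR\times0$ acquires further components, bounding small handlebodies of suitable genera. Then choose $N$ again.

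\emph{Step 2: splitting off a sphere.} Fix a metric on $\Sigma$ and a small $\eta>0$. For $b\in\Sigma$, let $D_b\subset\Sigma\times\RR$ be the closed ball of radius $\eta$ around $(b,\frac12)$. Choose functions $h_b$ on $\Sigma\times\RR$, depending continuously on $b$, such that
\[
h_b=\eta^2-\operatorname{dist}\big(-,(b,\tfrac12)\big)^2\ \text{ near }D_b,\qquad h_b=r-1\ \text{ for }r\ge\tfrac34,\qquad h_b<0\ \text{ elsewhere}.
\]
Consider the family over $\Sigma\times[0,1]$ given on $N$ by
\[
\Phi_{b,t}=\big((1-t)r+t\,h_b,\ y\big).
\]
Let $W_b$ be the complement of the interior of $D_b$ in $\Sigma\times[0,1]\subset\Sigma\times\RR$. Outside $W_b$ the functions $r$ and $h_b$ are non-zero and have the same sign. At each point of $W_b$ there is exactly one $t$ with $(1-t)r+th_b=0$. So the zero set of $\Phi$ is homeomorphic to the compact manifold $W=\bigcup_b\{b\}\times W_b$. Its part with $t=0$ is $\Sigma\times\Sigma\times\{0\}$. Its part with $t=1$ consists of $\Sigma\times\Sigma\times\{1\}$ and the bundle of spheres $\partial D_b$.

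The arcs $\{b\}\times[0,\frac12-\eta]\subset W_b$ sweep out a properly embedded submanifold of $W$ of codimension $2$, cooriented by $T\Sigma$. Let $\beta$ be its dual class, extended to a neighbourhood of $W$. At $t=0$ it is the class of the diagonal of $\Sigma\times\Sigma$. At $t=1$ it vanishes on $\Sigma\times\Sigma\times\{1\}$, and on the sphere bundle it is dual to the section of lowest points. By bordism invariance,
\begin{equation}\label{eqBord}
m_n(\Phi|_{t=0},\beta)=m_n(\Phi|_{t=1},\beta).
\end{equation}

\emph{Step 3: the two ends.} At $t=0$ the family does not depend on $b$, and its class is $[\Sigma]\times v_n(\phi)$. The diagonal class has K\"unneth component $[\mathrm{pt}]\otimes1$ in $H^2\otimes H^0$. So $\mu(\beta)$ has component $n[\mathrm{pt}]\otimes1$. Only this component survives the projection to $Q_n(U)$. Hence the left side of \eqref{eqBord} is $n\,v_n(\phi)$.

At $t=1$ the zero set has two parts. One is the zero set of $\phi'=(r-1,y)$ on a thin tubular neighbourhood $N'$ of $\Sigma\times\{1\}\times0$. This part does not depend on $b$ and has trivial marking. The other part consists of the spheres, which lie in the connected open set $U\setminus\overline{N'}$.

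Put $\iota(b)=(b,\frac12,0)$. Choose a system of charts along $\iota$ with the frame of Step 1, and let $\lambda(b)=d\phi\circ dg_b$ at the origin. Rescale the chart $g_b$ by $\eta$, and the two components of $\Phi_{b,1}$ by $\eta^{-2}$ and $\eta^{-1}$. As $\eta\to0$, the section converges near its zero sphere, uniformly in $b$ and with first derivatives, to $(1-u_b(z),\lambda'(b)z)$. Here $u_b$ is a quadratic form that is positive definite on $\ker\lambda'(b)$. The real form $\Lambda^+$ converges to the flat one. Now interpolate linearly between $u_b(z)$ and $|z|^2$. This shows that, for small $\eta$, the marked family of spheres is homotopic to $(\psi_{\iota,\lambda},\beta_{\iota,\lambda})$.

We have $\ker\lambda\cong T\Sigma$ and $\chi(\Sigma)=0$. So Lemma \ref{lemSph} applies in $U\setminus\overline{N'}$. Together with Proposition \ref{propV}(c), equation \eqref{eqBord} becomes
\begin{equation}\label{eqRec}
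n\,v_n(\phi)=\sum_{k=1}^nk\,\theta_k(\iota)\cdot v_{n-k}(\phi'),
\end{equation}
where the dot denotes the direct sum of quotients.

\emph{Step 4: induction.} Apply the induction hypothesis to $\phi'$ on the connected open set $U\setminus\iota(\Sigma)$. This is legitimate although $\phi'$ is defined only near its zeros: the statement and Steps 1--3 use $\phi$ only on a neighbourhood of its zeros, so the induction may be run for such sections. It expresses $v_{n-k}(\phi')$ through products of punctual classes along surfaces disjoint from $\iota(\Sigma)$. In $U$, all of these surfaces and $\iota$ represent $[\phi]$. So \eqref{eqRec} is the recursion $nA_n=\sum_kk\,t_kA_{n-k}$ for the coefficients of $\exp(\sum t_kq^k)$, with $t_k=\theta_k([\phi])$.
\end{proof}

Now let $X$ be projective and $E$ torsion-free, and let $U$ be the locus where $E$ is locally free. Its complement has codimension at least $2$, so $U$ is connected and $H_2(U,\ZZ)=H_2(X,\ZZ)$. By \S\ref{secCoh} and Proposition \ref{propV}(d), $[Q_n]^{\vir}$ is the image of $v_n(\phi|_U)$ for a generic section $\phi$ on $X$. We have $[\phi]=c_3$ by \eqref{eqc3}. This proves \eqref{eqMain}.

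\section{Computing invariants}
We first determine the integrals over $\theta_k$ up to one constant for each $k$. We then find these constants from a single example, and deduce Theorem \ref{thmC}.

\subsection{Integrals over the punctual classes}
\begin{proposition}\label{propRes}
There are numbers $b_k\in\QQ$, independent of $e$, such that \eqref{eqTheta} holds with $b_k$ in place of $\sigma_2(k)/k^2$.
\end{proposition}
\begin{proof}
Let $\ell(\tau)=\int_{\theta_k}\tau(V)$ be the non-equivariant integral for $e=1$. This is a linear functional on symmetric power series in $x=(x_1,\dots,x_k)$. It vanishes outside degree $k-1$. We claim that for every $e$,
\begin{equation}\label{eqLoc}
\int_{\theta_k}\tau(V)=\sum_{j=1}^e\ell\bigg(\frac{\tau(x_1+a_j,\dots,x_k+a_j)}{\prod_{i\ne j}\prod_{l=1}^k(x_l+a_j-a_i)}\bigg).
\end{equation}

Let $(\CC^*)^e$ act on the variety $\mA$ for length $k$. Each fixed component $\mA^f$ is a product of $e$ such varieties of rank $1$, with lengths $k_1+\dots+k_e=k$. On it $V=\bigoplus V_j$, and the normal bundle has class
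\[
N^f=\sum_{i\ne j}\big(\Hom(\CC_{a_i},V_j)+3\Hom(V_i,V_j)\big).
\]
In localized equivariant Chow groups, $[\mA]=\sum[\mA^f]/\eu(N^f)$ \cite{EG}. Specialization to the normal cone commutes with proper push-forward and with Chern classes \cite[\S5.2]{Fu}. Hence $[C]=\sum[C^f]/\eu(N^f)$, where $C^f$ is the product of the cones of the schemes $\Hilb^{k_j}(\CC^4)$.

Pair this identity with the compactly supported class $\tau(V)\,\mu(\beta_\lambda)\,\eu(\mE^+,\re(c-w))$, where $w$ is invariant and adapted to $\psi_\lambda$. On $C^f$, both $c$ and $w$ lie in the fixed part of $\mE$. The moving part of $\mE^+$ is oriented by $(v\wedge\CC^4)\otimes\bigoplus_{i\ne j}\Hom(V_i,V_j)$. So its Euler class cancels the terms $3\Hom(V_i,V_j)$ of $N^f$. The section $w$ of the fixed part is adapted for the disjoint union of $e$ copies of $\psi_\lambda$. By Proposition \ref{propV}(c),
\[
k\int_{\theta_k}\tau(V)=\sum_{k_1+\dots+k_e=k}\ \int_{v_{k_1}(\psi_\lambda)\times\dots\times v_{k_e}(\psi_\lambda)}\frac{(\mu_1+\dots+\mu_e)\,\tau\big(\bigoplus V_j\big)}{\prod_{i\ne j}\eu\big(\Hom(\CC_{a_i},V_j)\big)}\,.
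\]
Here the classes $v_{k_j}$ are those of rank $1$, and $\mu_j$ is $\mu(\beta_\lambda)$ on the $j$th factor.

Decreasing the constant $\eta^2$ to a negative value deforms $\psi_\lambda$ to a section without zeros. So for $k_i>0$, the class $v_{k_i}(\psi_\lambda)$ maps to zero in $H_*(\Hilb^{k_i}(\CC^4))$. All classes in the integrand except the $\mu_j$ are defined on the whole product of Hilbert schemes. Hence the term with $\mu_j$ contributes only when $k_j=k$. This proves \eqref{eqLoc}.

Put $u=\frac1k\sum x_l$. Every symmetric polynomial is a polynomial in $u$ whose coefficients are symmetric and translation-invariant. Let $\Delta$ be such a coefficient, homogeneous of degree $r$ with $1\le r\le k-1$. Apply \eqref{eqLoc} with $e=2$, $(a_1,a_2)=(0,a)$ and
\[
\tau=\Delta\,u^{k-1-r}(u-a)^{k-r}.
\]
The left side vanishes, because $\tau$ has degree $2k-1-r<2k-1$. The term $j=2$ vanishes, because its argument is divisible by $\Delta u^{k-r}$, which has degree $k$. The term $j=1$ equals $(-a)^{-r}\ell(\Delta u^{k-1-r})$. So $\ell(\Delta u^{k-1-r})=0$.

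It follows that $\ell(\tau)=b_k[z^{k-1}]\{\tau(z,\dots,z)\}$ with $b_k=\ell(u^{k-1})$. Substituting this in \eqref{eqLoc} gives the proposition.
\end{proof}

\subsection{The MacMahon function}\label{secMass}
The next proposition completes the proof of Theorem \ref{thmB}.

\begin{proposition}
We have $b_k=\sigma_2(k)/k^2$.
\end{proposition}
\begin{proof}
Let $A$ be an elliptic curve with flat coordinate $x_4$. Take $X=\CC^3\times A$, $E=\mO_X$ and $L=\mO(\CC^3\times0)$. Put
\[
\xi_0=x_1\,\partial_2\wedge\partial_3+x_2\,\partial_3\wedge\partial_1+x_3\,\partial_1\wedge\partial_2,\qquad\phi=\re\xi_0.
\]
The section $\phi$ vanishes transversally along $0\times A$. The maximal isotropic subspace $\Lambda^2\CC^3$ meets $\partial_4\wedge\CC^3$ in $0$, so it is negatively oriented and $[\phi]=-[A]$. Let $I_n=\int_{v_n(\phi)}\eu(L^{[n]})$. By Theorem \ref{thmLoc}, equation \eqref{eqG} and Proposition \ref{propRes},
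\[
\sum_nI_nq^n=\exp\Big(-\sum_kk\,b_kq^k\Big).
\]
So it is enough to show that $\sum_nI_nq^n=\prod_d(1-q^d)^d$.

The canonical section of $L^{[n]}$ vanishes only at subschemes of $\CC^3\times0$. So we may work in the Koszul model of $\CC^4$, where this section is $\x_4v$. Then $I_n$ is the degree of the Euler class of $\mE^+\oplus V$ on $C$, localized by the section $(\re(c-w),\x_4v)$. We deform this section twice.

\emph{First deformation.} Let $w_0=\xi_0(\x)$. This is defined on all of $\mA$, because $\xi_0$ is linear. It satisfies $\langle w_0,w_0\rangle=0$. It also satisfies $\langle w_0,s\rangle=0$, since $\tr(\x_i[\x_i,\x_4])=0$. So $w_u=(1-u)w_0+uw$ is orthogonal to $C$ for $0\le u\le1$. Since $|\im\xi_0|=|\phi|$, equation \eqref{eqKappa} gives
\[
\re\langle w_u,w_u\rangle\ \ge\ u\sum_xm_x\big(|\phi(x)|^2-4\epsilon|\phi(x)|-\epsilon^2\big).
\]
For $u>0$, \eqref{eqNeg} now bounds $|\phi|$ on the support at every zero of $\re(c-w_u)$, uniformly in $u$. For $u=0$, the vector $c-w_0$ is isotropic, so at a zero we have $w_0=c\in C_p$. Then $w_0$ is orthogonal to $\kappa(\xi)$ for every locally constant $\xi$. By \eqref{eqKappa}, $\xi_0$ vanishes on the support. So the zeros of $(\re(c-w_u),\x_4v)$ stay in a compact set, and we may replace $w$ by $w_0$.

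\emph{Second deformation.} The cycle $[C]$ is the limit of the graphs of $s/t$ as $t\to0$. The section $s/t-w_0$ is isotropic, so it has the same zeros as its real part. So on the graph of $s/t$ our section has the zero set
\[
Z_t=\{s=tw_0,\ \x_4v=0\}.
\]
This is obtained from $Z_1$ by scaling all matrices by $t$. We shall see that $Z_1$ is compact. The variety $\mA$ is projective over the affine quotient of the space of matrices, so the sets $Z_t$ with $0<t\le1$ stay in a compact set. Therefore $I_n$ is the degree of the Euler class on $\mA$ localized by $(\re(s-w_0),\x_4v)$.

\emph{The zero set.} The equation $s=w_0$ says that $\x_1,\x_2,\x_3$ define a representation of $\mathfrak{so}_3\cong\mathfrak{sl}_2$ and that $\x_4$ commutes with it. Write $V=\bigoplus_dR_d\otimes M_d$, where $R_d$ is the irreducible representation of dimension $d$ and $\dim M_d=m_d$. The corresponding component $Y$ of $\{s=w_0\}$ parametrizes pairs $y_d\in\End M_d$ and $v_d:R_d^*\to M_d$ such that the image of $v_d$ generates $M_d$ under $y_d$. On $Y$ the section $\x_4v$ is $(y_dv_d)_d$. It vanishes exactly when every $v_d$ is surjective and every $y_d$ is zero. This locus is the product of the Grassmannians of $m_d$-dimensional quotients of $R_d^*$. The vanishing is clean, with excess bundle $\bigoplus_d\Hom(\ker v_d,M_d)$, which is the tangent bundle. So the localized Euler number of $V$ on $Y$ is $\prod_d\binom d{m_d}$.

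\emph{The sign.} At these points $\x_4=0$. The derivative of $s-w_0$ is then the sum of two Chevalley--Eilenberg differentials of $\mathfrak{sl}_2$ with coefficients in $\End V$:
\[
\End V\to(\partial_4\wedge\CC^3)\otimes\End V,\qquad\CC^3\otimes\End V\to\Lambda^2\CC^3\otimes\End V.
\]
Put $h=\sum m_d^2$. The first map has rank $n^2-h$. The second has rank $2n^2+h$, since $H^1(\mathfrak{sl}_2,\End V)=0$. So the image of the derivative is a maximal isotropic subspace, and $\re(s-w_0)$ vanishes transversally along $Y$ near these points. The image meets $(\partial_4\wedge\CC^3)\otimes\End V$ in codimension $2n^2+h$. So $Y$ is counted with the sign $(-1)^h=(-1)^{\sum m_d}$. Altogether,
\[
\sum_nI_nq^n=\prod_{d>0}\sum_{m\ge0}(-1)^m\binom dmq^{dm}=\prod_{d>0}(1-q^d)^d.\qedhere
\]
\end{proof}

\subsection{Descendent integrals}
\begin{proof}[Proof of Theorem \ref{thmC}]
We use the notation of \S\ref{secCoh}. By Definition \ref{defVir}, we must integrate the class $\exp(\sum\tau_j(\gamma_j))\,\eu((E_1^\vee)^{[n]})$ over $v_n^{E_0}(\phi|_{X\setminus S})$. This class is multiplicative under direct sums of quotients. By Theorem \ref{thmLoc}, the logarithm of the generating series is therefore $\sum_kJ_kq^k$. Here $J_k$ is the integral of the same class over $\theta_k(\iota)$, for a surface $\iota:\Sigma\to X\setminus S$ representing $c_3$.

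On $X\times P_k(\iota)$, the class $\ch(\mF)$ is supported on the graph of the map $P_k(\iota)\to\Sigma\to X$. Near this graph we have $\pi_X^*\gamma=\iota^*\gamma$. So Grothendieck--Riemann--Roch gives
\begin{equation}\label{eqDesc}
\tau_j(\gamma)=\iota^*\gamma\cdot\ch_j(V)\qquad\text{on }P_k(\iota).
\end{equation}
By \eqref{eqG}, $(E_1^\vee)^{[k]}=\iota^*E_1^\vee\otimes V$. We integrate along the fibres of $P_k(\iota)\to\Sigma$ using \eqref{eqTheta}, with the $a_i$ equal to the Chern roots of $\iota^*E_0$. The sum of the residues is the coefficient of $z^{-1}$ in the expansion at infinity. Writing $e_i=\rk E_i$, we obtain
\[
J_k=\frac{\sigma_2(k)}{k^2}\,[z^{-1}]\bigg\{\int_\Sigma\exp\big(k\gamma(z)\big)\bigg(\frac{z^{e_1}-c_1(E_1)z^{e_1-1}}{z^{e_0}-c_1(E_0)z^{e_0-1}}\bigg)^k\bigg\}.
\]
On $\Sigma$ the last factor equals $z^{-ek}(1+k\,c_1(E)/z)$.
\end{proof}

\section{Symmetries}\label{secSym}
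We now specialize to multiplicative genera, and then to the Segre series, the Verlinde series and the Nekrasov genus. Throughout, $E$ is a coherent sheaf of rank $e>0$, and $a$ and $\nu$ are as in Corollary \ref{corD}.

\subsection{Multiplicative genera}
Let $E^\vee$ be the derived dual of $E$. We define the virtual tangent class by
\[
T^{\vir}=\uHom(E,E)-\uHom(\mI,\mI)=(E^\vee)^{[n]}+\big((E^\vee)^{[n]}\big)^\vee-\uHom(\mF,\mF).
\]
In the situation of Theorem \ref{thmA}(i), this is the class of the Oh--Thomas virtual tangent complex.

\begin{theorem}\label{thmGen}
Let $f$, $g$ and $h$ be invertible power series, and put $H(z)=g(z)g(-z)h(z)$. Then
\[
\sum_{n\ge0}q^n\int_{[Q_n]^{\vir}}f(\alpha^{[n]})\,g(T^{\vir})\,h\big((E^\vee)^{[n]}\big)=\exp\bigg(\nu\sum_{k>0}\frac{\sigma_2(k)}{k}\,q^k\,[z^{ek-1}]\big\{f'f^{ak-1}H^{ek}\big\}\bigg).
\]
\end{theorem}
\begin{proof}
We evaluate on the spaces $\prod_iP_{k_i}(\iota_i)$, as in the proof of Theorem \ref{thmC}. There \eqref{eqDesc} says that $\ch(\mF)\td(X)=\sum_i\Gamma_i\ch(V_i)$, where $\Gamma_i$ is the class of the graph of $\iota_i$. Each product $\Gamma_i\Gamma_j$ is $\Gamma_i$ times a class of degree $8$ pulled back from a manifold of dimension at most $4$. So it vanishes, and $\ch\uHom(\mF,\mF)=0$ on these spaces. We may therefore replace the integrand by $f(\alpha^{[n]})H((E^\vee)^{[n]})$.

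Put $\Psi=f^aH^ez^{-e}$. By Theorem \ref{thmC}, the coefficient of $q^k$ in the logarithm of the series is
\[
\frac{\sigma_2(k)}{k}\Res_{z=0}\ \Psi^k\int_Xc_3\bigg(c_1(\alpha)\frac{f'}f+c_1(E)\Big(\frac1z-\frac{H'}H\Big)\bigg)dz.
\]
We have $\frac1z-\frac{H'}H=\frac ae\frac{f'}f-\frac1e\frac{\Psi'}\Psi$, and $\Psi^{k-1}\Psi'$ has no residue. This gives the formula.
\end{proof}

Taking $f=1$ shows that all virtual Chern numbers of $Q_n$ vanish for $n>0$, whatever the sheaf $E$ of positive rank. This is the fourfold counterpart of \cite[Thm.~1.1]{B2}.

\subsection{Segre series, Verlinde series and the Nekrasov genus}
For a K-theory class $G$ on $Q_n$ we put
\[
\hat\chi^{\vir}(G)=\int_{[Q_n]^{\vir}}\sqrt{\td}(T^{\vir})\ch(G).
\]
In the situation of Theorem \ref{thmA}(i), the virtual Riemann--Roch theorem \cite[\S6]{OT1} identifies this with the Euler characteristic of $G$ against the twisted virtual structure sheaf. In general we take it as the definition. Following \cite{B2}, set
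\begin{align*}
S_{E,\alpha}(q)&=\sum_{n\geq 0}q^n\int_{[Q_n]^{\vir}}s(\alpha^{[n]}),\\
V_{E,\alpha}(q)&=\sum_{n\geq 0}q^n\,\hat\chi^{\vir}\Big(\det(\alpha^{[n]})\otimes{\det}^{1/2}\big((E^\vee)^{[n]}\big)\Big),\\
N_{E,\alpha}(q)&=\sum_{n\geq 0}q^n\,\hat\chi^{\vir}\Big(\Lambda_{-y^{-1}}(\alpha^{[n]})\otimes{\det}^{-1/2}(\alpha^{[n]}y^{-1})\Big).
\end{align*}

\begin{proof}[Proof of Corollary \ref{corD}]
In each case we compute $r_k=[z^{ek-1}]\{f'f^{ak-1}H^{ek}\}$ and apply Theorem \ref{thmGen}. We write $u=\exp(z)$.

For the Segre series, $f=(1+z)^{-1}$ and $H=1$. So
\[
r_k=-\binom{-ak-1}{ek-1}=(-1)^{ek}\binom{(a+e)k-1}{ek-1}.
\]
For the Verlinde series, $f=u$ and $H=z/(1-u^{-1})$. By Riemann--Roch on projective space,
\[
r_k=\chi\big(\PP^{ek-1},\mO(ak)\big)=\binom{(a+e)k-1}{ek-1}.
\]
This proves (i). For $\alpha=G$ we have
\[
\nu\binom{(a+e)k-1}{ek-1}=\frac{\int_X\big(e\,c_1(G)+a\,c_1(E)\big)c_3}{a+e}\binom{(a+e)k}{ek}.
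\]
This is symmetric in $E$ and $G$, which proves (ii).

For the Nekrasov genus, $f=y^{1/2}u^{-1/2}-y^{-1/2}u^{1/2}$ and $H=z/(u^{1/2}-u^{-1/2})$. When $a=e$ this gives
\[
r_k=\Res_{u=1}\bigg(\frac{y^{1/2}-y^{-1/2}u}{u-1}\bigg)^{ek}\Big(\frac1{u-y}-\frac1{2u}\Big)du.
\]
The only other poles are at $u=0$ and $u=\infty$. Their residues are $-\frac12(-y^{1/2})^{ek}$ and $-\frac12(-y^{-1/2})^{ek}$. So $r_k=\frac12(-1)^{ek}(y^{ek/2}+y^{-ek/2})$, which proves (iii).
\end{proof}

\end{document}
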